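\documentclass[conference,10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\risk}{\mathrm{risk}}

\theoremstyle{plain} \newtheorem{thm}{Theorem}
\theoremstyle{plain} \newtheorem{lem}{Lemma}
\theoremstyle{plain} \newtheorem{defn}{Definition}
\theoremstyle{definition} \newtheorem{exmp}{Example}

\title{Near-Strong Parallel Repetition for Free Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players receive independent questions and can win a game with probability at most $1-\epsilon$. If one of them has at most $s$ possible answers, we show that they win $n$ parallel copies with probability at most $\exp(-\Omega(\epsilon n/(h^2\log s)))$, where $h$ is at most the iterated logarithm of $1/\epsilon$. When $s\ge 1/\epsilon$ we have $h=1$, which is strong parallel repetition. The previous exponent for these games was $\epsilon^2n/\log s$.
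\end{abstract}

\section{Introduction}

A referee sends a question $X$ to one player and a question $Y$ to another. The players answer without communicating, and the referee accepts or rejects. The game is called \emph{free} if $X$ and $Y$ are independent. Suppose that every strategy loses with probability at least $\epsilon$, and that the referee plays $n$ independent copies at once. By treating the copies separately, the players can win all of them with probability $(1-\epsilon)^n$ when the best strategy loses exactly $\epsilon$. They can sometimes do better, because each answer may depend on all $n$ questions of that player. We ask whether the winning probability of a free game must still decay with an exponent that is linear in $\epsilon$.

A bound of that kind is known as \emph{strong} parallel repetition~\cite{FKO07}. For general games with $s$ answers, Raz~\cite{Raz98} proved exponential decay, and Holenstein~\cite{Hol09} obtained the bound $\exp(-\Omega(\epsilon^3n/\log s))$. Feige and Verbitsky~\cite{FV02} showed that the dependence on $s$ cannot be dropped. Rao~\cite{Rao11} obtained $\exp(-\Omega(\epsilon^2n))$ for projection games, and Raz~\cite{Raz11} showed that the power $2$ is necessary there. His example uses strongly correlated questions. For free games, Barak, Rao, Raz, Rosen and Shaltiel~\cite{BRRRS09} proved strong parallel repetition under the projection property, which Raz and Rosen~\cite{RR12} extended to projection games on expanders. For \emph{general} free games, \cite{BRRRS09} gives
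\begin{equation}\label{eq:old}
\exp\left(-\Omega(\epsilon^2 n/\log s)\right),
\end{equation}
and this is the best bound we are aware of. Chung, Wu and Yuen~\cite{CWY15} proved a bound with $\epsilon^{3/2}$ in place of $\epsilon^2$ for entangled players. They raised the possibility that classical free games really do decay more slowly than entangled ones. Recently Ambainis~\cite{Amb26} found the exact exponent of one particular free game, CHSH.

We show that the correct power of $\epsilon$ for free games is $1$. Our exponent is $\epsilon n/(h^2\log s)$ up to a constant, where $h$ is the number of logarithms needed to bring $1/\epsilon$ down to about $\log s$. This is the full strong bound whenever $s$ is at least some fixed iterated logarithm of $1/\epsilon$. For constant $s$ it falls short of the strong bound by a factor of at most $(\log^*(1/\epsilon))^2$, and we do not know whether that factor can be removed.

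Our starting point is the work of Kurri, Prabhakaran and Sarwate~\cite{KPS18}, where a coordinator sees the independent inputs of two processors and broadcasts a message. Their converse bounds the dependence that the message creates by its length. It then spends this budget through a chain rule whose auxiliary variable $U$ contains the earlier outputs, and balances the dependence left given $U$ against what $U$ reveals. In a free game the event of winning acts as the coordinator's message. We use the same balance, but we let $U$ be a selected part of one player's outputs, and we draw it several times. Conditioning on winning and applying a chain rule goes back to Raz~\cite{Raz98}. Our repeated draws are a form of dependent random choice~\cite{FS11}, and we combine them by boosting~\cite{Imp95,FS97}.

\section{Problem Definition}

\emph{Notation}: All sets are finite, logarithms are natural, and $[1:n]=\{1,\dots,n\}$. We write $x^n=(x_1,\dots,x_n)$, $\mu^n$ for the $n$-fold product of a p.m.f.\ $\mu$, and $D(\cdot\|\cdot)$ for relative entropy. The $i$-fold iterate of the logarithm is $\log^{(i)}$, and $\log^*z$ is the least $i\ge0$ with $\log^{(i)}z\le1$.

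\begin{defn}
A \emph{free game} $G$ consists of p.m.f.'s $\mu$ on $\mc X$ and $\lambda$ on $\mc Y$, answer sets $\mc A$ and $\mc B$, and a predicate $\phi(x,y,a,b)\in\{0,1\}$. Its \emph{value} is
\[
\val(G)=\max_{f:\mc X\to\mc A,\;g:\mc Y\to\mc B}\ \sum_{x,y}\mu(x)\lambda(y)\,\phi\big(x,y,f(x),g(y)\big).
\]
\end{defn}

We call the players Alice and Bob. Randomized strategies cannot exceed $\val(G)$. We may assume that $\mu$ and $\lambda$ have full support.

\begin{defn}
The \emph{$n$-fold repetition} $G^n$ is the free game with question p.m.f.'s $\mu^n$ and $\lambda^n$, answer sets $\mc A^n$ and $\mc B^n$, and predicate $\prod_{j=1}^n\phi(x_j,y_j,a_j,b_j)$.
\end{defn}

\begin{defn}\label{def:h}
For $\epsilon\in(0,1)$ and an integer $s\ge2$, put $L=1+\log s$, and let $h=h(\epsilon,s)$ be the least integer $h\ge1$ with $\log^{(h)}(1/\epsilon)\le L$.
\end{defn}

\section{Results}

\begin{thm}[Parallel repetition]\label{thm:main}
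Let $G$ be a free game with $\val(G)\le1-\epsilon$ and $\min\{|\mc A|,|\mc B|\}\le s$. Then for every $n\ge1$,
\[
\val(G^n)\le\exp\left(-\frac{c\,\epsilon n}{h^2L}\right),\qquad c=10^{-6}.
\]
\end{thm}

We have $h=1$ if $s\ge1/\epsilon$, and $h\le2$ if $s\ge\log(1/\epsilon)$. For every $s\ge 2$ we have $h\le\max\{1,\log^*(1/\epsilon)\}$, and $h\le3$ as long as $\epsilon\ge10^{-99}$. Since $\val(G^n)\ge\val(G)^n$, no power of $\epsilon$ smaller than $1$ is possible. Theorem~\ref{thm:main} also shows that the bound $\epsilon^{3/2}$ of~\cite{CWY15} holds for two classical players. We have not tried to optimize $c$.

The theorem limits what a coordinator in the style of~\cite{KPS18} can do for the players.

\begin{thm}[Cost of coordination]\label{thm:coord}
Let $G$ be as in Theorem~\ref{thm:main}. Suppose that a coordinator sees both question sequences of $G^n$ and sends both players a common message with at most $e^{nR}$ values, after which they win with probability at least $\gamma>0$. Then
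\[
R\ge\frac{c\,\epsilon}{h^2L}-\frac1n\log\frac1\gamma .
\]
\end{thm}

\section{Discussion}\label{sec:discussion}

We first explain the argument informally. The complete proofs are in Section~\ref{sec:proofs}. Suppose the players win $G^n$ with probability $e^{-\delta n}$. We want a strategy for a single game that loses with probability about $\delta L$.

\emph{Where $\epsilon^2$ comes from:} Condition on winning. The two question sequences now have mutual information at most $\delta n$. Disclose Alice's question and answer in a random fraction $t$ of the coordinates, and let both players answer a single game from their posterior distributions. By the chain rule, the dependence left in a typical coordinate is at most $\delta/t$, and this bounds the loss on questions that remain likely. However, the disclosed answers carry up to $tL$ nats per coordinate about Alice's other questions. They can therefore make a fraction $tL$ of her questions very unlikely, and the posterior gives no usable answer for those. Call them \emph{holes}. Counting holes as losses gives $\epsilon\lesssim\delta/t+tL$, and the best $t$ gives \eqref{eq:old}.

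\emph{Holes can be filled:} We take $t$ of order $1/L$, so that a constant fraction of the questions may be holes. We then keep Bob's sequence and draw a new sequence for Alice that also wins against it. The new sequence owes nothing to the old disclosures except through Bob's sequence. We disclose it in order of priority, beginning with the questions that have been holes most often, so that they are handled before much has leaked. After $K$ draws, all but a fraction $e^{-\Omega(K)}+O(\delta)$ of the questions have received answers in $\Omega(K)$ draws. Alice \emph{averages} these answers, so her loss is $O(\delta L)$ for every $K$.

\emph{Bob's holes:} Each draw reveals up to $\delta n$ nats about Bob's sequence, so $K$ draws make a fraction $O(K\delta)$ of his questions into holes. To avoid paying for $K\approx\log(1/\epsilon)$ draws, we use $h$ phases of rapidly growing length. A question of Bob that becomes a hole in a late phase keeps its earlier answer. That answer is exposed only to the few questions of Alice that were still unanswered at the time.

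The next example, in the spirit of~\cite{FV02}, shows that for every small $\epsilon$ the factor $L$ in Theorem~\ref{thm:main} is needed, up to a factor of order $\log(\log s/\epsilon)$.

\begin{exmp}
Let $\epsilon\le1/12$ and $\kappa=\lceil9\epsilon^{-1}\log s\rceil$. Take $s$ so large that
\[
d=\left\lfloor\frac{\log\big(s/\log(1/\epsilon)\big)}{\log(2\kappa)}\right\rfloor\ge1 .
\]
There is a bipartite graph $\Gamma$ on $[1:s]\times[1:s]$ with at most $4\epsilon s^2$ edges in which every $\kappa\times\kappa$ block has at least $\epsilon\kappa^2$ edges. To see this, include each edge independently with probability $2\epsilon$. The first property fails with probability at most $1/2$ by Markov's inequality. The second fails with probability at most $s^{2\kappa}e^{-\epsilon\kappa^2/4}<1/2$ by the Chernoff bound.

Each player is given a random subset of $[1:s]$ that contains each element independently with probability $1/(2\kappa)$. They win if each names an element of their own subset and the two elements are not adjacent in $\Gamma$.

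This game has value at most $1-\epsilon$. That is clear if one player names an element of their subset with probability below $1/2$. Otherwise, conditioned on naming such an element, each player's answer has all probabilities at most $1/\kappa$. Its law is then a mixture of uniform laws on sets of size $\kappa$, so the two answers are adjacent with conditional probability at least $\epsilon$.

In $G^d$, let each player choose a uniformly random element that lies in all $d$ of their subsets, and name it $d$ times. Such an element exists except with probability $\exp(-s(2\kappa)^{-d})\le\epsilon$, and by symmetry it is uniform on $[1:s]$. Hence $\val(G^d)\ge1-6\epsilon$, and $\val(G^n)\ge e^{-12\epsilon n/d}$ whenever $d$ divides $n$.
\end{exmp}

\section{Proofs}\label{sec:proofs}

We use two facts about relative entropy, explained in the Appendix. For p.m.f.'s $P$ and $\rho$ on the same set,
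\begin{equation}\label{eq:holes}
\rho\{z:P(z)<\rho(z)/4\}\le3D(P\|\rho).
\end{equation}
For a p.m.f.\ $P$ on a product set, with marginals $P_1,\dots,P_n$,
\begin{equation}\label{eq:super}
\sum_{j=1}^nD(P_j\|\rho_j)\le D(P\|\rho_1\times\dots\times\rho_n).
\end{equation}

By symmetry, assume $|\mc A|\le s$. Fix deterministic strategies $(a_j(x^n))_j$ and $(b_j(y^n))_j$ that win $G^n$ with probability $p>0$, and put
\[
\Delta=\log(2/p),\qquad\delta=\Delta/n .
\]
Let $\mc E(y^n)$ be the set of $x^n$ for which these strategies win on $(x^n,y^n)$. Call $y^n$ \emph{good} if $\mu^n(\mc E(y^n))\ge p/2$. The other sequences contribute at most $p/2$ to the winning probability, so the good ones have $\lambda^n$-probability at least $p/2$.

A \emph{state} is a p.m.f.\ $\nu$ on the good sequences. Given $Y^n\sim\nu$, a \emph{draw} is a sequence $X^n$ sampled from $\mu^n$ conditioned on $\mc E(Y^n)$. We write $A_j=a_j(X^n)$. The conditional p.m.f.\ of $X^n$ is at most $e^\Delta\mu^n$, so in every state
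\begin{equation}\label{eq:budget}
I(X^n;Y^n)+D(p_{X^n}\|\mu^n)=\E\,D(p_{X^n|Y^n}\|\mu^n)\le\Delta .
\end{equation}
This is the dependence budget. For a random variable $W$, let $\nu_W$ be the conditional law of $Y^n$ given $W$. It is again a state.

An \emph{item} is a pair $(j,x)\in[1:n]\times\mc X$. A set $\mc S$ of items has \emph{mass} $m(\mc S)=\sum_{(j,x)\in\mc S}\mu(x)$, so the total mass is $n$. A \emph{partial strategy} $(\mc C,\alpha)$ is a set $\mc C$ of items, said to be \emph{served}, together with a p.m.f.\ $\alpha_{j,x}$ on $\mc A$ for each $(j,x)\in\mc C$. Define
\begin{align*}
\ell_{j}(x,a;\nu)&=\nu\big\{y^n:\phi\big(x,y_j,a,b_j(y^n)\big)=0\big\},\\
\risk(\mc C,\alpha;\nu)&=\sum_{(j,x)\in\mc C}\mu(x)\sum_a\alpha_{j,x}(a)\,\ell_j(x,a;\nu).
\end{align*}
Both are linear in $\nu$. Thus, if $(\mc C,\alpha)$ is a function of $W$ and $W$ is a function of $W'$, then
\begin{equation}\label{eq:tower}
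\E\,\risk(\mc C,\alpha;\nu_{W'})=\E\,\risk(\mc C,\alpha;\nu_{W}).
\end{equation}

\begin{lem}[One draw]\label{lem:one}
Let $Y^n\sim\nu$ for a state $\nu$. Let $\mc S_0,\dots,\mc S_q$ be a partition of the items into possibly empty layers, and put $m_l=m(\mc S_0\cup\dots\cup\mc S_l)$. Then there are a random variable $U$ and a partial strategy $(\mc C,\alpha)$, which is a function of $U$, such that
\begin{align}
I(U;Y^n)&\le\Delta,\label{eq:one-a}\\
\E\,\risk(\mc C,\alpha;\nu_U)&\le960L\Delta,\label{eq:one-b}\\
\E\,m(\mc S_l\setminus\mc C)&\le\frac{m_l}{20}+7\Delta\qquad(0\le l\le q).\label{eq:one-c}
\end{align}
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:one}}]
Let $X^n$ be a draw and put $t=1/(240L)$. Take i.i.d.\ Bernoulli$(t)$ coins $\xi_{l,j}$, for $0\le l\le q$ and $j\in[1:n]$, independent of $(X^n,Y^n)$. Define
\[
Z_{l,j}=\begin{cases}(X_j,A_j)&\text{if }(j,X_j)\in\mc S_l,\\ \bot&\text{otherwise,}\end{cases}
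\qquad
M_{l,j}=\begin{cases}Z_{l,j}&\text{if }\xi_{l,j}=1,\\ \bot&\text{otherwise.}\end{cases}
\]
Let $U$ be the list of all entries $(\xi_{l,j},M_{l,j})$ in lexicographic order of $(l,j)$. Let $U_{l,j}$ be the part of this list strictly before position $(l,j)$. Serve an item $(j,x)\in\mc S_l$ if
\begin{equation}\label{eq:served}
\Pr[X_j=x\mid U_{l,j}]\ge\mu(x)/4,
\end{equation}
and in that case let $\alpha_{j,x}$ be the law of $A_j$ given $U_{l,j}$ and $X_j=x$. Since $U-X^n-Y^n$ is a Markov chain, \eqref{eq:one-a} follows from \eqref{eq:budget}.

\emph{The dependence that is left.} The coin $\xi_{l,j}$ is independent of $(U_{l,j},X^n,Y^n)$. The chain rule therefore gives
\begin{equation}\label{eq:chain}
\Delta\ge I(U;Y^n)=t\sum_{l,j}I(Z_{l,j};Y^n|U_{l,j}).
\end{equation}
Fix $U_{l,j}=u$, and write $\nu_u$ for the corresponding law of $Y^n$. Given also $Z_{l,j}=(x,a)$, the sequence $Y^n$ satisfies $\phi(x,Y_j,a,b_j(Y^n))=1$ with probability one, because $X^n\in\mc E(Y^n)$. This event has $\nu_u$-probability $1-\ell_j(x,a;\nu_u)$. Hence
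\[
D\big(p_{Y^n|U_{l,j}=u,\,Z_{l,j}=(x,a)}\,\big\|\,\nu_u\big)\ge-\log\big(1-\ell_j(x,a;\nu_u)\big)\ge\ell_j(x,a;\nu_u).
\]
Averaging over $Z_{l,j}$ and using \eqref{eq:served},
\begin{align*}
I(Z_{l,j};Y^n|U_{l,j}=u)
&\ge\sum_{x:(j,x)\in\mc S_l}\ \sum_a\Pr[X_j=x,A_j=a\mid U_{l,j}=u]\;\ell_j(x,a;\nu_u)\\
&\ge\frac14\sum_{x:(j,x)\in\mc S_l\cap\mc C}\mu(x)\sum_a\alpha_{j,x}(a)\,\ell_j(x,a;\nu_u).
\end{align*}
The served items in the last sum, and their answer laws, are functions of $U_{l,j}$. By \eqref{eq:tower}, its expectation is unchanged when $\nu_{U_{l,j}}$ is replaced by $\nu_U$. Summing over $(l,j)$ and using \eqref{eq:chain} gives $\E\,\risk(\mc C,\alpha;\nu_U)\le4\Delta/t$, which is \eqref{eq:one-b}.

\emph{What $U$ reveals.} Fix $l$. Let $V$ be the part of $U$ up to and including position $(l,n)$, and let $V'$ be $V$ with the answers deleted. Let $N$ be the number of entries of $V$ whose message is not $\bot$. Since the layers are disjoint,
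\begin{equation}\label{eq:count}
\E N=t\sum_j\Pr\big[(j,X_j)\in\mc S_0\cup\dots\cup\mc S_l\big]\le t(2m_l+\Delta).
\end{equation}
The inequality is explained in the Appendix.

For an initial part $u$ of the list, define a p.m.f.\ $\rho_j(\cdot|u)$ on $\mc X$ as follows. If $u$ discloses $X_j$, it is the point mass at that value. Otherwise it is $\mu$ conditioned on $(j,x)\notin\mc S_{l'}$ for every $l'$ such that $u$ contains position $(l',j)$ with $\xi_{l',j}=1$. Then $\rho(\cdot|V)=\prod_j\rho_j(\cdot|V)$ depends only on $V'$. It is the conditional law that $X^n$ would have given $V'$ if $X^n$ had law $\mu^n$. Put
\[
d_j(u)=D\big(p_{X_j|u}\,\big\|\,\rho_j(\cdot|u)\big).
\]
By \eqref{eq:super},
\begin{align}
\sum_j\E\,d_j(V)&\le\E\,D\big(p_{X^n|V}\,\big\|\,\rho(\cdot|V)\big)\nonumber\\
&=\E\,D\big(p_{X^n|V'}\,\big\|\,\rho(\cdot|V)\big)+I(X^n;V|V')\nonumber\\
&\le D(p_{X^n}\|\mu^n)+H(V|V')\label{eq:leak1}\\
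&\le\Delta+\E N\cdot\log s.\label{eq:leak2}
\end{align}
Step \eqref{eq:leak1} is the chain rule for relative entropy, since $V'$ is obtained from $X^n$ by the same channel under $p_{X^n}$ and under $\mu^n$. Step \eqref{eq:leak2} uses \eqref{eq:budget} and the fact that $V$ consists of $V'$ and $N$ answers.

On the event $\xi_{l,j}=0$ we have $\rho_j(\cdot|V)=\rho_j(\cdot|U_{l,j})$. This event is independent of $(U_{l,j},X^n)$, so
\[
p_{X_j|U_{l,j}}=\E\big[p_{X_j|V}\,\big|\,U_{l,j},\ \xi_{l,j}=0\big].
\]
Convexity of relative entropy now gives
\begin{equation}\label{eq:convex}
\E\,d_j(U_{l,j})\le\E\big[d_j(V)\mid\xi_{l,j}=0\big]\le\frac{\E\,d_j(V)}{1-t}\le2\,\E\,d_j(V).
\end{equation}

Suppose that $U_{l,j}$ does not disclose $X_j$. Then $\rho_j(x|U_{l,j})\ge\mu(x)$ for all $(j,x)\in\mc S_l$, because only earlier layers have been excluded. An unserved item $(j,x)\in\mc S_l$ thus has $\Pr[X_j=x\mid U_{l,j}]<\rho_j(x|U_{l,j})/4$. By \eqref{eq:holes}, these items have mass at most $3d_j(U_{l,j})$. There are at most $N$ other coordinates $j$, and each has mass $1$. Combining this with \eqref{eq:convex}, \eqref{eq:leak2} and \eqref{eq:count},
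\[
\E\,m(\mc S_l\setminus\mc C)\le\E N+6(\Delta+\E N\cdot\log s)\le6\Delta+6Lt(2m_l+\Delta)\le\frac{m_l}{20}+7\Delta .
\]
This is \eqref{eq:one-c}.
\end{proof}

\begin{lem}[Many draws]\label{lem:many}
Let $Y^n\sim\nu$ for a state $\nu$, and let $K\ge1$ be an integer. Then there are a random variable $W$ and a partial strategy $(\mc C,\alpha)$, which is a function of $W$, such that
\begin{align}
I(W;Y^n)&\le K\Delta,\label{eq:many-a}\\
\E\,\risk(\mc C,\alpha;\nu_W)&\le3840L\Delta,\label{eq:many-b}\\
\E\,[\,n-m(\mc C)\,]&\le ne^{-K/7}+560\Delta.\label{eq:many-c}
\end{align}
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:many}}]
We run $K$ rounds with the same $Y^n$. Every item has a score, initially $0$. In round $r$, let $\mc S_l$ be the set of items with score $l$. Apply Lemma~\ref{lem:one} to this partition and to the law of $Y^n$ given the earlier rounds, using a new draw and new coins. Call the result $U^{(r)}$ and $(\mc C^{(r)},\alpha^{(r)})$.

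Call the layer $\mc S_l$ \emph{light} if $m_l\le140\Delta$. Since $m_l$ is cumulative, the light layers together have mass at most $140\Delta$. At the end of the round, an item gains one point if it was served or if it lay in a light layer.

Let $W=(U^{(1)},\dots,U^{(K)})$. Let $\mc C$ be the set of items served in at least $K/4$ rounds. For such an item, let $\alpha_{j,x}$ be the average of $\alpha^{(r)}_{j,x}$ over the rounds in which it was served.

The chain rule and \eqref{eq:one-a} give \eqref{eq:many-a}. Next,
\[
\risk(\mc C,\alpha;\nu_W)\le\frac4K\sum_{r=1}^K\risk(\mc C^{(r)},\alpha^{(r)};\nu_W).
\]
By \eqref{eq:tower} and \eqref{eq:one-b}, each term of the sum has expectation at most $960L\Delta$. This gives \eqref{eq:many-b}.

For \eqref{eq:many-c}, consider the potential $\Phi=\sum_l2^{-l}m(\mc S_l)$, which starts at $n$ and satisfies $\sum_l2^{-l}m_l\le2\Phi$. Condition on the earlier rounds. In a light layer every item gains a point. In any other layer $7\Delta<m_l/20$, so by \eqref{eq:one-c} the items that gain no point have expected mass at most $m_l/10$. The expected potential after the round is therefore at most
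\[
\frac\Phi2+\frac12\sum_l2^{-l}\,\frac{m_l}{10}\le\frac35\,\Phi .
\]
It follows that the items with final score below $K/2$ have expected mass at most $2^{K/2}(3/5)^Kn\le ne^{-K/7}$. The items that lay in a light layer in more than $K/4$ rounds have mass at most $140K\Delta/(K/4)=560\Delta$. Every remaining item was served in at least $K/4$ rounds, so it belongs to $\mc C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We first show that
\begin{equation}\label{eq:goal}
\epsilon\le10^6\,h^2L\,\delta .
\end{equation}
This is trivial if $\delta>\epsilon$, so assume $\delta\le\epsilon$.

\emph{The phases.} Put $k_1=L$, and $k_i=\log^{(h-i+1)}(1/\epsilon)$ for $2\le i\le h$. By Definition~\ref{def:h}, $k_i\ge L>1$ for all $i$, and
\begin{equation}\label{eq:k}
e^{-k_h}\le\epsilon,\qquad k_{i+1}\le\min\{e^{k_i},\log(1/\epsilon)\}\quad(1\le i<h).
\end{equation}
For $2\le i<h$ we have $k_{i+1}=e^{k_i}\ge2k_i$. Hence $k_1+\dots+k_i\le3k_i$ for all $i$. Let $K_i=\lceil7k_i+10\rceil$. Then
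\begin{equation}\label{eq:K}
e^{-K_i/7}\le e^{-k_i}/4,\qquad1+K_1+\dots+K_i\le55k_i .
\end{equation}

Let $\nu_0$ be $\lambda^n$ conditioned on the good sequences, so that $D(\nu_0\|\lambda^n)\le\Delta$, and let $Y^n\sim\nu_0$. For $i=1,\dots,h$, apply Lemma~\ref{lem:many} with $K=K_i$ to the state $\nu_{i-1}$. This gives $W_i$ and $(\mc C_i,\alpha^i)$. Let $\nu_i$ be the law of $Y^n$ given $(W_1,\dots,W_i)$. By \eqref{eq:many-a} and \eqref{eq:K},
\begin{equation}\label{eq:bobKL}
\E\,D(\nu_i\|\lambda^n)=D(\nu_0\|\lambda^n)+I(W_1,\dots,W_i;Y^n)\le55k_i\Delta .
\end{equation}

Let $J$ be uniform on $[1:n]$ and independent of everything above. Define
\[
u_i=\mu\{x:(J,x)\notin\mc C_i\},\qquad
\mc H_i=\big\{y:\nu_i\{y^n:y_J=y\}<\lambda(y)/4\big\},\qquad
\eta_i=\lambda(\mc H_i).
\]
From \eqref{eq:many-c} and \eqref{eq:K}, and from \eqref{eq:holes}, \eqref{eq:super} and \eqref{eq:bobKL}, respectively,
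\begin{equation}\label{eq:ueta}
\E\,u_i\le\bar u_i:=e^{-k_i}/4+560\delta,\qquad\E\,\eta_i\le165k_i\delta .
\end{equation}

\emph{A strategy for one game.} Each value of $(W_1,\dots,W_h,J)$ defines the following randomized strategy for $G$.
\begin{itemize}
\item On question $x$, Alice finds the least $i=i(x)$ with $(J,x)\in\mc C_i$ and answers according to $\alpha^i_{J,x}$. If there is no such $i$, she sets $i(x)=\infty$ and answers arbitrarily.
\item On question $y$, Bob finds the largest $i'=i'(y)\in\{0,\dots,h\}$ with $y\notin\mc H_1\cup\dots\cup\mc H_{i'}$. If $i'\ge1$, he answers according to the law of $b_J(Y^n)$ given $Y_J=y$ under $\nu_{i'}$. Otherwise he answers arbitrarily.
\end{itemize}
Let $\Lambda$ be the probability that this strategy loses and $i(x)\le i'(y)$. When Bob uses phase $i'\ge1$, we have $\lambda(y)\le4\nu_{i'}\{y^n:y_J=y\}$. Averaging over $J$ and using \eqref{eq:tower} and \eqref{eq:many-b},
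\begin{equation}\label{eq:Lambda}
\E\Lambda\le\frac4n\sum_{1\le i\le i'\le h}\E\,\risk(\mc C_i,\alpha^i;\nu_{i'})\le15360\,h^2L\delta .
\end{equation}
Now suppose that $i(x)>i'(y)=:i'$. If $i'=0$, then $y\in\mc H_1$. If $i'=h$, then $(J,x)\notin\mc C_h$. In the remaining cases, $(J,x)\notin\mc C_{i'}$ and $y\in\mc H_{i'+1}$. The two questions are independent, and every strategy for $G$ loses with probability at least $\epsilon$. So for every value of $(W_1,\dots,W_h,J)$,
\begin{equation}\label{eq:loss}
\epsilon\le\Lambda+\eta_1+u_h+\sum_{i=1}^{h-1}u_i\,\eta_{i+1}.
\end{equation}

\emph{Averaging.} By Markov's inequality, the event that $u_i\le2h\bar u_i$ for all $i<h$ has probability at least $1/2$. Multiply \eqref{eq:loss} by the indicator of this event and take expectations. Using \eqref{eq:ueta}, \eqref{eq:Lambda} and \eqref{eq:k},
\[
\frac\epsilon2\le15360h^2L\delta+165L\delta+\frac\epsilon4+560\delta+330h\delta\sum_{i=1}^{h-1}\bar u_i\,k_{i+1}.
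\]
By \eqref{eq:k} and $\delta\le\epsilon$, we have $\bar u_ik_{i+1}\le1/4+560\,\epsilon\log(1/\epsilon)\le561$. Hence $\epsilon/4\le201215\,h^2L\delta$, which proves \eqref{eq:goal}.

Take optimal strategies for $G^n$, and recall that $\delta=\frac1n\log(2/p)$. Then \eqref{eq:goal} says that $\val(G^n)\le2\exp(-c\epsilon n/(h^2L))$, and this is trivially true if $\val(G^n)=0$. As this holds for every $n$, we have for all integers $k\ge1$
\[
\val(G^n)^k\le\val(G^{nk})\le2\exp\left(-\frac{c\,\epsilon nk}{h^2L}\right).
\]
Taking $k$-th roots and letting $k\to\infty$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:coord}}]
For some message value, the probability that this value is sent and the players win is at least $\gamma e^{-nR}$. Players who always act as if they had received that value need no coordinator, and they win $G^n$ with at least this probability. Thus $\gamma e^{-nR}\le\val(G^n)$, and Theorem~\ref{thm:main} gives the claim.
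\end{proof}

\appendix

\textbf{Explanation for \eqref{eq:holes}}. We may assume that $D(P\|\rho)$ is finite. Then $D(P\|\rho)=\sum_{z:\rho(z)>0}\rho(z)f(P(z)/\rho(z))$, where $f(v)=v\log v-v+1$. The function $f$ is nonnegative, it decreases on $[0,1]$, and $f(1/4)=\frac34-\frac12\log2>\frac13$. Keeping only the terms with $P(z)<\rho(z)/4$ gives \eqref{eq:holes}.

\textbf{Explanation for \eqref{eq:super}}. The right side exceeds the left side by $D(P\|P_1\times\dots\times P_n)\ge0$.

\textbf{Explanation for \eqref{eq:count}}. Let $T(x^n)$ be the number of $j$ with $(j,x_j)\in\mc S_0\cup\dots\cup\mc S_l$. Under $\mu^n$ it is a sum of independent indicators whose means $\pi_j$ add up to $m_l$. By Jensen's inequality and \eqref{eq:budget},
\[
\E\,T(X^n)\le D(p_{X^n}\|\mu^n)+\log\sum_{x^n}\mu^n(x^n)e^{T(x^n)}
\le\Delta+\sum_j\log\big(1+(e-1)\pi_j\big)\le\Delta+2m_l .
\]

\end{document}
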